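\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\p}{\partial}
\newcommand{\tp}{\bar{\partial}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fP}{\mathfrak{P}}
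\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Coercive energy currents for vorticity and entropy]{Coercive energy currents for the vorticity and entropy of compressible Euler flow and the sharp localized gain of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbrescia and Speck showed that for the $3D$ compressible Euler equations, the vorticity and the entropy gradient gain one derivative, in a spacetime $L^2$ sense, on compact regions with smooth acoustically spacelike or null boundaries. We prove that the gain holds on hypersurfaces. We construct a current whose flux through any acoustically spacelike or null hypersurface is pointwise comparable to the standard wave flux of the density, velocity, entropy, vorticity, and entropy gradient. The resulting integral identity has no boundary error terms. It yields $L^\infty_tL^2_x$ bounds up to the boundary, bounds for the tangential derivatives along sound cones, and a two-sided comparison of the past and future fluxes. These results hold at every derivative level, on every bounded region of finite perimeter whose boundary is nowhere timelike, in every dimension, and for the relativistic Euler equations. A weighted version recovers the Abbrescia--Speck estimates from their weaker data, and shows that their energy estimate needs no data on the edge of the initial slice. Explicit solutions show that the size of the gain, the tangential structure, and the weights are optimal.
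\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:INTRO}

In a compressible fluid, sound travels along the null cones of the acoustical metric, while vorticity and entropy are carried by the fluid particles. The transport equation for the vorticity contains the gradient of the velocity, which suggests that the vorticity is one derivative rougher than the velocity. Luk--Speck \cite{LS} and Speck \cite{Sp} showed that this loss is only apparent. On slabs without spatial boundary, the vorticity and the entropy gradient stay as regular as the velocity if they start that way. The proof uses elliptic estimates on entire time slices.

Abbrescia and Speck \cite{AS} localized this gain to compact regions with acoustically spacelike or null boundaries. Their integral identities control the top-order gradient of the vorticity and entropy gradient in $L^2$ of \emph{spacetime}. This is weaker than the control one has over the velocity, and they describe $L^2_tL^2_x$, rather than $L^\infty_tL^2_x$, as the correct space for these gradients \cite[Subsect.~1.4]{AS}. Our main result can be summarized as follows.

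\begin{quote}
On any region whose boundary is acoustically spacelike or null, the vorticity and the entropy gradient obey the same energy estimate as solutions of the acoustic wave equation. The estimate comes from a single current that is pointwise coercive, and it requires no elliptic theory.
\end{quote}

The improvements over \cite{AS} are the following.
\begin{itemize}
\item (\textbf{Hypersurface control}). We bound the top-order gradient on each time slice, up to its boundary. We also bound the top-order tangential derivatives along null hypersurfaces. The estimate is reversible in time.
\item (\textbf{No geometric hypotheses}). The boundary needs no smoothness, no foliation, and no particular topology, and it can change type. Its geometry does not enter the constants. At the lowest order, an $L^1_tL^\infty_x$ bound on the gradient of the solution replaces the $L^\infty$ bound.
\item (\textbf{Generality}). One proof covers all derivative levels, all dimensions, and both the Newtonian and the relativistic equations.
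\item (\textbf{Rough data at the edge}). We treat a scale of weighted data norms. One member is the norm of \cite{AS}, and at the endpoint their boundary data are not needed.
\end{itemize}

\subsection{Basic notation and the equations}
We use Cartesian coordinates $x^0=t,x^1,\dots,x^n$ on $\R^{1+n}$, $n\ge2$. Greek indices run over $0,\dots,n$, Latin indices run over $1,\dots,n$, and repeated indices are summed. We write $\p$ for the spacetime gradient, $\nabla$ for the spatial gradient, and $|\cdot|$ for the Euclidean norm of an array of components. Differential operators act on components, and $\xi(\X):=\xi_\alpha\X^\alpha$. For $\M\subset\R^{1+n}$, we set $D_t:=\{x:(t,x)\in\M\}$.

The Newtonian equations for the density $\varrho>0$, velocity $v$, and entropy $s$ are
\begin{equation}\label{E:EULER}
\B\varrho=-\varrho\dive v,\qquad \varrho\,\B v=-\nabla p,\qquad \B s=0,\qquad \B:=\p_t+v^a\p_a.
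\end{equation}
Here $p=p(\varrho,s)$ is any smooth equation of state with $c^2:=p_\varrho>0$. When $n=3$, we use the variables of \cite{AS}:
\[
\rho:=\ln\varrho,\qquad \Omega:=\varrho^{-1}\curl v,\qquad S:=\nabla s,\qquad \Psi:=(\rho,v,s,\Omega,S).
\]
The words spacelike, null, and timelike always refer to the acoustical metric.

\subsection{A schematic overview of the main results}

\begin{theorem}[The sharp localized gain of regularity (Rough summary)]\label{T:ROUGH}
Consider a smooth solution of \eqref{E:EULER} in $3D$ on the closure of a bounded region $\M\subset\{0<t<T\}$ whose boundary is spacelike or null. Let $\bF^+$ and $\bF^-$ be the standard wave equation fluxes of \emph{all} components of $\Psi$ through the future and past boundaries of $\M$. Then
\begin{equation}\label{E:ROUGH}
\bF^++\sup_t\|\p\Psi\|_{L^2(D_t)}^2\le C\,\bF^-,\qquad \bF^-\le C\,\bF^+,
\end{equation}
where $C$ depends only on $T$, on the range of $\Psi$, and on $\int_0^T\|\p(\rho,v,s)\|_{L^\infty(D_t)}\,dt$. Moreover:
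\begin{itemize}
\item Analogous bounds hold for all higher derivatives, in all dimensions, and for the relativistic Euler equations (Theorems~\ref{T:MAIN} and \ref{T:ESTIMATES}).
\item If the data lie on $\{0\}\times D$ and $\nabla(\Omega,S)$ is square integrable there only against the weight $\dist(\cdot,\p D)^b$, $0\le b\le2$, while $\curl\Omega$ and $\dive S$ lie in $L^2(D)$, then $t^b\|\p(\Omega,S)\|^2_{L^2(D_t)}$ is bounded (Theorem~\ref{T:WEIGHTED}).
\item The gain cannot exceed one derivative, transversal derivatives cannot be added to the higher-order null fluxes, and the powers $t^b$ are optimal (Proposition~\ref{P:SHARP}).
\end{itemize}
\end{theorem}

\subsection{Relation to earlier work}
The closest work is \cite{AS}. Its main identities are Theorem~8.1 and, for double-null regions, Theorem~10.6. Its a priori estimate is Theorem~9.10. The data norm in that estimate contains the divergence and curl of $\Omega$ and $S$ in $L^2(D)$, and their tangential traces in $L^2(\p D)$. It is weaker than the $H^1(D)$ norm, and it corresponds to $b=1$ above. For that norm, the $L^\infty_tL^2_x$ bound does fail, at the rate $t^{-1/2}$. Thus the loss described in \cite{AS} is caused by the data at the edge $\p D$, and not by the lateral boundary. In Corollary~\ref{C:AS}, we recover and strengthen their estimates from their data.

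The identities of \cite{AS} were adapted in \cite{AS22,AS26} to follow shock-forming solutions up to the singular boundary and the Cauchy horizon. They concern the Newtonian equations. The relativistic gain of regularity on slabs is due to Disconzi--Speck \cite{DS}. In Lagrangian coordinates, the gain for the vorticity is older; see \cite{CLS}.

Null fluxes of the modified curl of the vorticity are used in the low-regularity works \cite{DLMS,Wa}. Zhang--Andersson \cite{ZA,AZ} derived characteristic estimates for derivatives of the vorticity itself. They work with the isentropic Cauchy problem on all of $\R^3$, and \cite{ZA} uses a Hodge decomposition and Riesz transforms, which are nonlocal. For the characteristic initial value problem, see \cite{WYY} and the account there of the work of Speck--Yu. We are not aware of an earlier bound of the form \eqref{E:ROUGH} that uses only the solution inside $\M$.

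Several of our ingredients are classical. The canonical form \eqref{E:CANON} goes back to Lichnerowicz \cite{Li} and Carter \cite{Ca}, and the use of the pressure as a potential to Seliger--Whitham \cite{SW} and Schutz \cite{Sc}. The idea that a modified curl of the vorticity and a modified Laplacian of the entropy satisfy good transport equations is due to \cite{LS,Sp,DS}. Our current is a relative of Leray's energy \cite{Le} for the product of a transport operator and a wave operator, a product that Choquet-Bruhat \cite{CB} used for relativistic fluids. For linear wave equations, the equivalence of energies on Lipschitz non-timelike hypersurfaces is due to H\"ormander \cite{Ho}.

\begin{remark}[What we do not prove]
Like those of \cite{AS}, our results are identities and a priori estimates for smooth solutions. We prove no existence theorem. We also do not track the null structure of the bulk terms, so our estimates do not replace the degenerate estimates of \cite{AS22,AS26} near a shock.
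\end{remark}

\subsection{Key ideas in the proof}
The works \cite{LS,Sp,AS} treat the vorticity by a div-curl system on spatial slices. We treat it by a wave equation. The spacetime vorticity $W$ and the differential $S$ of the entropy are closed forms. We take their divergences with respect to the \emph{acoustical} metric. After one correction, these divergences form an array $F$ that satisfies a transport equation with no loss of derivatives. Each component $\varphi$ of $(W,S)$ then solves a system of the form
\[
\Box\varphi=\p_\alpha Z^\alpha+\cdots,\qquad \N Z=\cdots,
\]
where $\N$ is the particle current, $Z$ is linear in $F$, and the dots contain only first derivatives of $(W,S)$.

The source $\p_\alpha Z^\alpha$ seems to lose a derivative. However, if we use $\N$ as the multiplier, then $(\p_\alpha Z^\alpha)\N\varphi$ equals the divergence of $Z^\alpha\N\varphi-\N^\alpha Z^\beta\p_\beta\varphi$, up to harmless terms. The flux of this vectorfield through \emph{any} hypersurface contains only tangential derivatives of $\varphi$. It can therefore be absorbed by the wave flux and a multiple of $|Z|^2$, even when the hypersurface is null. Finally, $F$ itself is pointwise bounded by the wave flux density, which makes the estimate two-sided.

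\subsection{Paper outline}
In Sect.~\ref{S:FORMULATION}, we derive the wave-transport formulation. In Sect.~\ref{S:REGIONS}, we describe the regions and the fluxes. In Sect.~\ref{S:CURRENT}, we construct the current. In Sect.~\ref{S:MAIN}, we prove the main identity and the estimates. In Sect.~\ref{S:WEIGHTED}, we treat data that are rough at the edge. In Sect.~\ref{S:SHARP}, we prove optimality.

\section{A wave-transport formulation for the vorticity and the entropy gradient}\label{S:FORMULATION}

\subsection{The canonical form of the equations}

\begin{definition}[Fluid models]\label{D:MODEL}
Let $P=P(\pi,s)$ be a smooth function of a covector $\pi$ and a scalar $s$, defined on an open set. Set
\[
\N^\alpha:=-\frac{\p P}{\p\pi_\alpha},\qquad G^{\alpha\beta}:=\frac{\p\N^\alpha}{\p\pi_\beta}=G^{\beta\alpha},\qquad \theta:=-\frac{\p P}{\p s}.
\]
We call $P$ a \emph{fluid model} if the following hold.
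\begin{enumerate}
\item[(F1)] $\p\N/\p s=\kappa\N$ for a smooth scalar function $\kappa$.
\item[(F2)] $\N^0>0$, $G^{00}<0$, and $G(\xi,\xi)>0$ for every covector $\xi\ne0$ with $\xi(\N)=0$.
\end{enumerate}
For functions $U=(\pi,s)$ on spacetime, set
\[
W_{\alpha\beta}:=\p_\alpha\pi_\beta-\p_\beta\pi_\alpha,\qquad S_\alpha:=\p_\alpha s,\qquad Y:=(W,S),\qquad \Phi:=(U,Y).
\]
We call $U$ a \emph{solution} if
\begin{equation}\label{E:CANON}
\p_\alpha\N^\alpha=0,\qquad \N^\alpha W_{\alpha\beta}=\theta S_\beta,\qquad \N^\alpha S_\alpha=0.
\end{equation}
\end{definition}

By (F2), $G$ is the inverse of a Lorentzian metric for which $\N$ and $dt$ are timelike. We raise indices with $G$, and we set $\Box:=G^{\alpha\beta}\p_\alpha\p_\beta$. Since $\p_\beta P=-\N^\alpha\p_\beta\pi_\alpha-\theta S_\beta$, the second equation in \eqref{E:CANON} is equivalent to
\begin{equation}\label{E:MOM}
\N\pi_\beta+\p_\beta P=0.
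\end{equation}

\begin{lemma}[The Euler equations are fluid models]\label{L:MODELS}
Solutions of \eqref{E:EULER}, and solutions of the relativistic Euler equations on Minkowski space with positive density, positive enthalpy, and sound speed $0<c\le1$, are solutions in the sense of Definition~\ref{D:MODEL}. In both cases, $G$ is a positive multiple of the inverse acoustical metric.
\end{lemma}

\begin{proof}
In the Newtonian case, let $h:=\int^\varrho c^2\,d\varrho/\varrho$ at fixed $s$. Regard $p$ as a function of $(h,s)$, so that $p_h=\varrho$ and $\varrho_h=\varrho/c^2$. Set
\[
\pi_i:=v^i,\qquad \pi_0:=-h-\tfrac12|v|^2,\qquad P(\pi,s):=p\bigl(-\pi_0-\tfrac12\pi_i\pi_i,\,s\bigr).
\]
Then $\N=\varrho\B$ and $G=\varrho(-c^{-2}\B\otimes\B+\p_a\otimes\p_a)$. Hence (F2) holds, and (F1) holds with $\kappa=p_{hs}/p_h$. The spatial components of \eqref{E:MOM} are the momentum equations. The time component of $\N^\alpha W_{\alpha\beta}-\theta S_\beta$ also vanishes, because the contraction of this covector with $\N^\beta$ is $-\theta\N s=0$.

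In the relativistic case, let $m$ be the Minkowski metric, $u$ the four-velocity, $h$ the enthalpy per particle, and $\mathsf n=p_h(h,s)$ the number density. Then $c^2=\mathsf n/(h\mathsf n_h)$. Set $\pi_\beta:=h\,m_{\beta\alpha}u^\alpha$ and $P:=p(\sqrt{-m^{-1}(\pi,\pi)},s)$. Then
\[
\N=\mathsf n u,\qquad G=\frac{\mathsf n}{h}\bigl\{m^{-1}+(1-c^{-2})u\otimes u\bigr\},
\]
and (F1) and (F2) follow. The equations of motion are $\p_\alpha\N^\alpha=0$, $\N s=0$, and $\p_\alpha(\N^\alpha\pi_\beta)+\p_\beta P=0$, which give \eqref{E:MOM}.
\end{proof}

\begin{remark}[Passing between $\Phi$ and $\Psi$]\label{R:PHIPSI}
In the $3D$ Newtonian case, $W_{ij}=\varrho\,\epsilon_{ijk}\Omega^k$, and \eqref{E:CANON} determines $W_{0j}$ and $S_0$. Thus $Y$ and $(\Omega,\nabla s)$ are linear functions of each other, with coefficients that are smooth in $U$. In particular, $\Phi$ and $\Psi$ are smooth functions of each other. The symbols $\dive S$ and $\curl S$ will refer to the spatial part of $S$.
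\end{remark}

\subsection{The modified variables and their equations}
From now on, $\f$ denotes a smooth array-valued function that can vary from line to line. An expression such as $\f(U)\,Y\,\p U$ denotes a sum of products of components. We write $\fR$ for any term of the form
\begin{equation}\label{E:R}
\fR=\f(U)\,\p U\,\p Y+\f(U)\,Y\,\p U\,\p U,
\end{equation}
and we write $\equiv$ for equality modulo such terms. Since $Y$ is linear in $\p U$, the products $\f(U)Y\p Y$ and $\f(U)YY\p U$ are also of type $\fR$. A term $\fR$ contains no second derivative of $U$ other than $\p Y$.

\begin{definition}[Modified fluid variables]
We set $F:=(\sC,\sD)$, where
\[
\sC_\beta:=G^{\lambda\alpha}\p_\lambda W_{\alpha\beta}+\kappa S^\lambda\p_\beta\pi_\lambda,\qquad \sD:=G^{\alpha\beta}\p_\alpha S_\beta.
\]
\end{definition}

\begin{theorem}[The wave-transport formulation]\label{T:SYSTEM}
Every smooth solution satisfies
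\begin{subequations}
\begin{align}
\Box\pi_\beta&=\sC_\beta+\f(U)\,\p U\,\p U, & \Box s&=\sD,\label{E:WAVEU}\\
\Box W_{\alpha\beta}&=\p_\alpha\sC_\beta-\p_\beta\sC_\alpha+\fR, & \Box S_\beta&=\p_\beta\sD+\fR,\label{E:WAVEY}\\
\N Y&=\f(U)\,Y\,\p U, & \N F&=\fR.\label{E:TRANS}
\end{align}
\end{subequations}
Moreover,
\begin{equation}\label{E:NC}
\N^\beta\sC_\beta=-\theta\sD-q,\qquad q:=\tfrac12W_{\alpha\beta}W^{\alpha\beta}+(\theta_s-2\kappa\theta)S_\alpha S^\alpha.
\end{equation}
\end{theorem}

\begin{proof}
By (F1), $\p\theta/\p\pi_\beta=\p\N^\beta/\p s=\kappa\N^\beta$. The chain rule therefore gives
\begin{equation}\label{E:CHAIN}
\p_\lambda\N^\alpha=G^{\alpha\beta}\p_\lambda\pi_\beta+\kappa\N^\alpha S_\lambda,\qquad
\p_\lambda\theta=\kappa\N^\beta\p_\lambda\pi_\beta+\theta_sS_\lambda.
\end{equation}

\emph{Step 1: The wave equations for $U$.} By \eqref{E:CANON} and \eqref{E:CHAIN},
\begin{equation}\label{E:DIVPI}
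G^{\lambda\alpha}\p_\lambda\pi_\alpha=0.
\end{equation}
Hence
\[
\Box\pi_\beta=G^{\lambda\alpha}\p_\lambda(W_{\alpha\beta}+\p_\beta\pi_\alpha)=G^{\lambda\alpha}\p_\lambda W_{\alpha\beta}-(\p_\beta G^{\lambda\alpha})\p_\lambda\pi_\alpha.
\]
Also $\Box s=\sD$ by definition. This proves \eqref{E:WAVEU}. Since $F=\f(U)\p Y+\f(U)Y\p U$, it follows that
\begin{equation}\label{E:YBOX}
Y\,\Box\{\f(U)\}\equiv0.
\end{equation}

\emph{Step 2: The wave equations for $Y$.} The forms $W$ and $S$ are closed:
\begin{equation}\label{E:CLOSED}
\p_\lambda W_{\alpha\beta}=\p_\alpha W_{\lambda\beta}-\p_\beta W_{\lambda\alpha},\qquad \p_\lambda S_\beta=\p_\beta S_\lambda.
\end{equation}
Applying $G^{\mu\lambda}\p_\mu$, we get $\Box S_\beta\equiv\p_\beta\sD$ and
\[
\Box W_{\alpha\beta}\equiv\p_\alpha(G^{\mu\lambda}\p_\mu W_{\lambda\beta})-\p_\beta(G^{\mu\lambda}\p_\mu W_{\lambda\alpha}).
\]
The correction term in $\sC$ contributes $\p_\alpha(\kappa S^\lambda)\p_\beta\pi_\lambda-\p_\beta(\kappa S^\lambda)\p_\alpha\pi_\lambda\equiv0$ to $\p_\alpha\sC_\beta-\p_\beta\sC_\alpha$. This proves \eqref{E:WAVEY}.

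\emph{Step 3: The transport equations for $Y$.} Differentiating the second equation in \eqref{E:CANON}, we obtain two expressions for the same tensor:
\begin{equation}\label{E:H}
H_{\alpha\beta}:=(\p_\alpha\theta)S_\beta-(\p_\alpha\N^\mu)W_{\mu\beta}=\N^\mu\p_\alpha W_{\mu\beta}-\theta\,\p_\alpha S_\beta.
\end{equation}
By \eqref{E:CLOSED} and $\N^\mu S_\mu=0$,
\begin{equation}\label{E:NY}
\N W_{\alpha\beta}=H_{\alpha\beta}-H_{\beta\alpha},\qquad \N S_\beta=-(\p_\beta\N^\mu)S_\mu.
\end{equation}
This is the first equation in \eqref{E:TRANS}.

\emph{Step 4: The trace of $H$.} By \eqref{E:CANON}, $\N^\mu\p_\lambda\pi_\mu=\N\pi_\lambda-\theta S_\lambda$. Using also \eqref{E:CHAIN} and the antisymmetry of $W$, we find that
\begin{align*}
S^\lambda\p_\lambda\theta&=\kappa S^\lambda\N\pi_\lambda+(\theta_s-\kappa\theta)S_\lambda S^\lambda,\\
G^{\alpha\beta}(\p_\alpha\N^\mu)W_{\mu\beta}&=(\p_\alpha\pi_\sigma)W^{\sigma\alpha}+\kappa\theta S_\lambda S^\lambda=-\tfrac12W_{\alpha\sigma}W^{\alpha\sigma}+\kappa\theta S_\lambda S^\lambda.
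\end{align*}
Thus the first expression in \eqref{E:H} gives
\begin{equation}\label{E:TRH}
\tr H:=G^{\alpha\beta}H_{\alpha\beta}=\kappa S^\lambda\N\pi_\lambda+q.
\end{equation}
The second expression gives $\tr H=-\N^\mu\sC_\mu+\kappa S^\lambda\N\pi_\lambda-\theta\sD$. Comparing the two proves \eqref{E:NC}.

\emph{Step 5: The transport equations for $F$.} Commuting $\N$ with $G^{\lambda\alpha}\p_\lambda$ on $Y$ produces a term $\fR$. By \eqref{E:NY} and \eqref{E:YBOX},
\[
\N\sD\equiv G^{\lambda\beta}\p_\lambda(\N S_\beta)\equiv-(\Box\N^\mu)S_\mu\equiv0.
\]
Similarly, $\N(G^{\lambda\alpha}\p_\lambda W_{\alpha\beta})\equiv G^{\lambda\alpha}\p_\lambda(H_{\alpha\beta}-H_{\beta\alpha})$. For the two terms on the right, we have
\begin{align*}
G^{\lambda\alpha}\p_\lambda H_{\alpha\beta}&\equiv(\Box\theta)S_\beta-(\Box\N^\mu)W_{\mu\beta}\equiv0,\\
G^{\lambda\alpha}\p_\lambda H_{\beta\alpha}&\equiv G^{\lambda\alpha}\bigl\{(\p_\beta\p_\lambda\theta)S_\alpha-(\p_\beta\p_\lambda\N^\mu)W_{\mu\alpha}\bigr\}\equiv\p_\beta\tr H.
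\end{align*}
Since $q=\f(U)YY$, we have $\p q\equiv0$. Hence \eqref{E:TRH} gives
\[
\p_\beta\tr H\equiv\kappa S^\lambda\N^\mu\p_\mu\p_\beta\pi_\lambda\equiv\N(\kappa S^\lambda\p_\beta\pi_\lambda).
\]
Combining these relations, we conclude that $\N\sC_\beta\equiv0$.
\end{proof}

\section{The spacetime regions and the fluxes}\label{S:REGIONS}

For the rest of the paper, $U$ is a solution on a bounded open set $\M\subset\{0<t<T\}$ that extends smoothly to a neighborhood of $\overline\M$. We fix a compact set $\fK$ of states that contains $\Phi(\overline\M)$. All constants may depend on $P$ and $\fK$. By (F2), there is a constant $\Lambda$ such that on $\fK$,
\begin{equation}\label{E:LAMBDA}
|\xi|^2\le\Lambda\,G(\xi,\xi)\qquad\text{whenever }\xi(\N)=0.
\end{equation}

\begin{definition}[Admissible regions]
We call $\M$ \emph{admissible} if it has finite perimeter and its Euclidean outer unit conormal $\n$ satisfies $G(\n,\n)\le0$ almost everywhere on the reduced boundary.
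\end{definition}

Every bounded Lipschitz domain whose boundary is almost everywhere spacelike or null is admissible. So are the interiors of the regions $\M_\tau$ and $\M_{u,\underline u}$ of \cite{AS}. The only property of finite perimeter that we use is the divergence theorem for Lipschitz vectorfields \cite[Ch.~5]{EG}.

By (F2) and compactness, $|\n(\N)|$ is bounded below on the reduced boundary by a positive constant that depends only on $\fK$. We let $\p^+\M$ and $\p^-\M$ be the parts where $\n(\N)>0$ and $\n(\N)<0$. We set
\[
\zeta:=\n/\n(\N),\qquad d\mu:=|\n(\N)|\,d\mathcal H^n.
\]
Then $\zeta$ is bounded, and $d\mu$ is comparable to the surface measure $d\mathcal H^n$.

\begin{definition}[Tangential derivatives and fluxes]\label{D:FLUX}
For any covector $\zeta$ with $\zeta(\N)=1$ and any function $\varphi$, set
\[
\tp_\alpha:=\p_\alpha-\zeta_\alpha\N,\qquad \gamma:=-G(\zeta,\zeta),\qquad e[\varphi]:=G^{\alpha\beta}\tp_\alpha\varphi\,\tp_\beta\varphi+\gamma(\N\varphi)^2.
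\]
For arrays, we sum over the components. For $k\ge1$, set
\[
e_k:=\sum_{|I|\le k-1}e[\p^I\Phi]+\sum_{1\le|I|\le k-1}|\p^I\Phi|^2,\qquad \bF_k^\pm:=\int_{\p^\pm\M}e_k\,d\mu.
\]
\end{definition}

The vectorfields $\tp_\alpha$ span the kernel of $\zeta$, and $\N^\alpha\tp_\alpha=0$. On $\p^\pm\M$, we have $0\le\gamma\lesssim1$, and \eqref{E:LAMBDA} gives
\[
e[\varphi]\approx|\tp\varphi|^2+\gamma(\N\varphi)^2.
\]
Thus $e[\varphi]$ is comparable to the squared length of the tangential gradient at null points. For $\zeta=dt/\N^0$, it is comparable to $|\p\varphi|^2$. Lemma~\ref{L:CURRENT} with $Z=0$ shows that $\frac12e[\varphi]\,d\mu$ is the usual wave flux with multiplier $\N$. By Remark~\ref{R:PHIPSI} and the chain rule, $e[\Phi]\approx e[\Psi]$ in the $3D$ Newtonian case.

\begin{lemma}[The basic divergence inequality]\label{L:GRONWALL}
Let $\M$ be admissible, and let $\X$ be a Lipschitz vectorfield near $\overline\M$ with $\X^0\ge0$ in $\M$ and $\zeta(\X)\ge0$ on $\p^\pm\M$. Suppose that for almost every $t$,
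\[
\int_{D_t}\p_\alpha\X^\alpha\,dx\le a(t)\int_{D_t}\X^0\,dx-g(t)+h(t),
\]
where $a,g,h\ge0$ are bounded and measurable. Then
\[
\int_{\p^+\M}\zeta(\X)\,d\mu+\sup_t\int_{D_t}\X^0\,dx+\int_0^Tg\,dt\le3e^{\int_0^Ta}\Bigl\{\int_{\p^-\M}\zeta(\X)\,d\mu+\int_0^Th\,dt\Bigr\}.
\]
If the hypothesis holds with $-\p_\alpha\X^\alpha$ on the left, then the conclusion holds with $\p^+\M$ and $\p^-\M$ exchanged.
\end{lemma}

\begin{proof}
Apply the divergence theorem to $\chi(t)\exp(-\int_0^ta)\X$. The choice $\chi=1$ bounds the first and third terms. For the second term, fix $t'$ and let $\chi$ decrease linearly from $1$ to $0$ on $[t'-\epsilon,t']$. Then let $\epsilon\downarrow0$, and note that $\int_{D_t}\X^0\,dx$ is lower semicontinuous in $t$ because $\M$ is open. The last assertion follows by reversing time.
\end{proof}

\section{The coercive current and the structure of the boundary integrands}\label{S:CURRENT}

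\subsection{A current for wave equations with transported sources}

\begin{definition}[The wave-transport current]
For a function $\varphi$ and a vectorfield $Z$, set
\[
\J^\alpha[\varphi,Z]:=(Z^\alpha-G^{\alpha\beta}\p_\beta\varphi)\N\varphi+\N^\alpha\Bigl\{\tfrac12G(d\varphi,d\varphi)-Z^\beta\p_\beta\varphi+2\Lambda|Z|^2\Bigr\}.
\]
\end{definition}

\begin{lemma}[Flux and divergence of the current]\label{L:CURRENT}
Write $\J=\J[\varphi,Z]$.
\begin{enumerate}
\item[(a)] If $\zeta(\N)=1$, then $\zeta(\J)=\frac12e[\varphi]-Z^\alpha\tp_\alpha\varphi+2\Lambda|Z|^2$. If also $\gamma\ge0$, then
\[
\tfrac14e[\varphi]+\Lambda|Z|^2\le\zeta(\J)\le\tfrac34e[\varphi]+3\Lambda|Z|^2.
\]
\item[(b)] If $\eta(\N)=0$, then $\eta(\J)=\{\eta(Z)-G(\eta,d\varphi)\}\N\varphi$.
\item[(c)] We have
\begin{align*}
\p_\alpha\J^\alpha={}&-(\Box\varphi-\p_\alpha Z^\alpha)\N\varphi+\sum_\beta(\N Z^\beta)(4\Lambda Z^\beta-\p_\beta\varphi)\\
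&+(Z^\alpha-G^{\alpha\lambda}\p_\lambda\varphi)(\p_\alpha\N^\beta)\p_\beta\varphi-(\p_\alpha G^{\alpha\beta})(\p_\beta\varphi)\N\varphi+\tfrac12(\N G^{\alpha\beta})\p_\alpha\varphi\,\p_\beta\varphi.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $d\varphi=\xi+a\zeta$ with $\xi_\alpha=\tp_\alpha\varphi$ and $a=\N\varphi$. Then
\begin{align*}
-aG(\zeta,d\varphi)+\tfrac12G(d\varphi,d\varphi)&=\tfrac12G(\xi,\xi)+\tfrac12\gamma a^2,\\
a\zeta(Z)-Z^\beta\p_\beta\varphi&=-\xi(Z).
\end{align*}
This proves the formula. The inequalities follow because $|\xi(Z)|\le\frac14G(\xi,\xi)+\Lambda|Z|^2$ by \eqref{E:LAMBDA}. Part (b) is immediate. For (c), use the product rule and $\p_\alpha\N^\alpha=0$. The two summands of $\J$ produce the terms $\pm(Z^\alpha-G^{\alpha\beta}\p_\beta\varphi)\N\p_\alpha\varphi$, which cancel.
\end{proof}

\subsection{The modified variables are tangential}

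\begin{lemma}[Tangential structure of $Y$ and $F$]\label{L:TANGENTIAL}
At any point and for any covector $\zeta$ with $\zeta(\N)=1$, solutions satisfy
\begin{equation}\label{E:TANGENTIAL}
Y=\f(U,\zeta)\,\tp U,\qquad F=\f(\Phi,\zeta)\,\tp\Phi+\gamma\,\f(\Phi,\zeta)\,\N Y.
\end{equation}
In particular, $|Y|^2\lesssim e[U]$ and $|F|^2\lesssim e[\Phi]$ on the boundary of an admissible region.
\end{lemma}

\begin{proof}
We substitute $\p_\alpha=\tp_\alpha+\zeta_\alpha\N$ throughout. Since $\N s=0$, we have $S_\alpha=\tp_\alpha s$. Modulo terms $\f(U,\zeta)\tp U$, we have $W_{\alpha\beta}=\zeta_\alpha\N\pi_\beta-\zeta_\beta\N\pi_\alpha$. Contracting with $\N^\alpha$ and using \eqref{E:CANON} shows that $\N\pi_\beta$ is a multiple of $\zeta_\beta$, modulo such terms. Substituting back gives the formula for $Y$.

Write $\simeq$ for equality modulo terms of the form claimed for $F$. Contracting \eqref{E:CLOSED} with $\N^\lambda$ gives
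\[
\N S_\beta\simeq\zeta_\beta\,\N^\lambda\N S_\lambda,\qquad \N W_{\alpha\beta}\simeq\zeta_\alpha z_\beta-\zeta_\beta z_\alpha,\qquad z_\beta:=\N^\lambda\N W_{\lambda\beta}.
\]
Therefore $\sD\simeq\zeta^\beta\N S_\beta\simeq-\gamma\N^\lambda\N S_\lambda\simeq0$, and
\[
\sC_\beta\simeq\zeta^\alpha\N W_{\alpha\beta}+\zeta_\beta\kappa S^\lambda\N\pi_\lambda\simeq-\gamma z_\beta+\zeta_\beta\omega\simeq\zeta_\beta\omega,\qquad \omega:=\kappa S^\lambda\N\pi_\lambda-\zeta^\alpha z_\alpha.
\]
Contracting with $\N^\beta$ and using \eqref{E:NC}, we get $\omega\simeq-\theta\sD-q$. We have shown that $\sD\simeq0$, and $q=\f(U)YY\simeq0$ by the formula for $Y$. Hence $\sC\simeq0$. The final assertion follows because $\gamma^2\lesssim\gamma$ on $\p^\pm\M$.
\end{proof}

\subsection{The total current}
To each component $\varphi$ of $\Phi$, we attach a vectorfield $Z_\varphi$:
\[
Z_{\pi_\beta}=Z_s:=0,\qquad Z_{W_{\alpha\beta}}^\lambda:=\delta^\lambda_\alpha\sC_\beta-\delta^\lambda_\beta\sC_\alpha,\qquad Z^\lambda_{S_\beta}:=\delta^\lambda_\beta\sD.
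\]
Then $\sum_\varphi|Z_\varphi|^2\approx|F|^2$, and \eqref{E:WAVEY} says that $\Box\varphi-\p_\lambda Z_\varphi^\lambda=\fR$ for each component $\varphi$ of $Y$. We set
\begin{equation}\label{E:J}
\J_U:=\sum_{\varphi\in U}\J[\varphi,0],\qquad \J_Y:=\sum_{\varphi\in Y}\J[\varphi,Z_\varphi],\qquad \J:=\J_U+\J_Y.
\end{equation}
The current $\J$ is a quadratic form in $\p\Phi$ whose coefficients are smooth functions of $\Phi$. It does not depend on the shape of $\M$.

\section{The main theorem: Hypersurface-coercive integral identities}\label{S:MAIN}

\begin{theorem}[The main theorem: A coercive identity without boundary error terms]\label{T:MAIN}
Consider any fluid model and a smooth solution on an admissible region $\M$. For every Lipschitz weight function $\sW$,
\begin{equation}\label{E:IDENTITY}
\int_{\p^+\M}\sW\,\zeta(\J)\,d\mu=\int_{\p^-\M}\sW\,\zeta(\J)\,d\mu+\int_\M\bigl\{\J^\alpha\p_\alpha\sW+\sW\,\p_\alpha\J^\alpha\bigr\}\,dx\,dt.
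\end{equation}
The following pointwise bounds hold, with constants that depend only on $P$ and $\fK$:
\begin{equation}\label{E:POINTWISE}
\zeta(\J)\approx e[\Phi]\ \text{ on }\p^\pm\M,\qquad \J^0\approx|\p\Phi|^2,\qquad |\p_\alpha\J^\alpha|\lesssim(1+|\p U|)\,|\p\Phi|^2.
\end{equation}
\end{theorem}

\begin{proof}
The identity is the divergence theorem for $\sW\J$. By Lemma~\ref{L:CURRENT}(a), $\zeta(\J)\approx e[\Phi]+|F|^2$, and this is comparable to $e[\Phi]$ by Lemma~\ref{L:TANGENTIAL}. The choice $\zeta=dt/\N^0$ gives $\J^0\approx|\p\Phi|^2$. Finally, insert the equations of Theorem~\ref{T:SYSTEM} into Lemma~\ref{L:CURRENT}(c), and use the bounds $|F|\lesssim|\p\Phi|$, $|\fR|\lesssim|\p U||\p\Phi|$, and $|\p\N|+|\p G|\lesssim|\p U|$.
\end{proof}

\begin{remark}[Spacetime coercivity]
Let $\tau$ be an acoustical time function and take $\sW=(\tau_1-\tau)_+$. Then $-\J^\alpha\p_\alpha\sW=d\tau(\J)$ is positive definite in $\p\Phi$ where $\tau<\tau_1$. Thus \eqref{E:IDENTITY} also yields spacetime-coercive identities, as in \cite[Theorem~8.1]{AS}. The lateral error integrals of \cite{AS} are replaced by a term with a good sign.
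\end{remark}

\begin{theorem}[Localized estimates at every derivative level]\label{T:ESTIMATES}
Under the assumptions of Theorem~\ref{T:MAIN}, set $\mathbb E_k:=\sup_t\sum_{1\le|I|\le k}\|\p^I\Phi\|_{L^2(D_t)}^2$.
\begin{enumerate}
\item[(i)] There is a constant $C=C(P,\fK)$ such that
\[
\bF_1^\pm+\mathbb E_1\le C\exp\Bigl(C\int_0^T\bigl(1+\|\p U\|_{L^\infty(D_t)}\bigr)\,dt\Bigr)\,\bF_1^\mp.
\]
\item[(ii)] For every $k\ge2$, we have $\bF_k^\pm+\mathbb E_k\le C\,\bF_k^\mp$, where $C$ depends only on $P$, $\fK$, $k$, $T$, and $\|\Phi\|_{C^{\lceil k/2\rceil}(\overline\M)}$.
\item[(iii)] Let $k\ge2$. Suppose that $\p^-\M=\{0\}\times D$, and that $D$ and all slices $D_t$ satisfy the Gagliardo--Nirenberg inequalities
\begin{equation}\label{E:GN}
\|\nabla^ju\|_{L^{2m/j}}\le C_*\|u\|_{L^\infty}^{1-j/m}\|u\|_{H^m}^{j/m},\qquad 0<j<m\le k-1,
\end{equation}
with a common constant $C_*$. Then $\bF_k^++\mathbb E_k\le C\|\nabla\Phi(0,\cdot)\|_{H^{k-1}(D)}^2$, where $C$ depends only on $P$, $\fK$, $k$, $T$, $C_*$, and $\|\Phi\|_{C^1(\overline\M)}$.
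\end{enumerate}
\end{theorem}

The inequalities \eqref{E:GN} hold when the slices are uniformly Lipschitz domains, as they are in \cite[Sect.~9]{AS}. Part (i) implies \eqref{E:ROUGH}.

\begin{proof}
Part (i) follows from \eqref{E:POINTWISE} and Lemma~\ref{L:GRONWALL} with $a=C(1+\|\p U\|_{L^\infty(D_t)})$ and $g=h=0$.

\emph{Proof of (ii).} Let $\fP_m$ denote a finite sum of products
\[
\f(\Phi)\,\p^{I_1}\Phi\cdots\p^{I_r}\Phi,\qquad r\ge2,\quad |I_i|\ge1,\quad \textstyle\sum_i|I_i|\le m.
\]
Each factor has order at most $m-1$, and all but one have order at most $\lfloor m/2\rfloor$. Hence, with the constants allowed in (ii),
\begin{equation}\label{E:PRODUCT}
|\fP_m|\lesssim\sum_{1\le|I|\le m-1}|\p^I\Phi|\qquad\text{for }m\le k+1.
\end{equation}
Let $|I|\le k-1$. We have $F=\f(\Phi)\p\Phi$, and $\fR$ is of type $\fP_2$. Differentiating the equations of Theorem~\ref{T:SYSTEM} therefore gives
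\begin{align*}
\Box\p^IU&=\p^IF+\fP_{k+1}, & \N\p^IF&=\fP_{k+1},\\
\Box\p^I\varphi-\p_\lambda\p^IZ_\varphi^\lambda&=\fP_{k+1}\quad(\varphi\in Y), & \p^IF&=\f(\Phi)\,\p\p^I\Phi+\fP_k.
\end{align*}
Define
\[
\J_k:=\sum_{|I|\le k-1}\sum_{\varphi\in\Phi}\J[\p^I\varphi,\p^IZ_\varphi]+\N\sum_{1\le|I|\le k-1}|\p^I\Phi|^2.
\]
By Lemma~\ref{L:CURRENT}(a), with constants that depend only on $P$, $\fK$, and $k$,
\begin{equation}\label{E:JK}
\zeta(\J_k)\approx e_k+\sum_{|I|\le k-1}|\p^IF|^2,\qquad \J_k^0\gtrsim\sum_{1\le|I|\le k}|\p^I\Phi|^2.
\end{equation}
By Lemma~\ref{L:CURRENT}(c) and \eqref{E:PRODUCT}, $|\p_\alpha\J_k^\alpha|\lesssim\J_k^0$.

It remains to bound $\p^IF$ on the boundary. Fix a boundary point, and freeze $\n$ at its value there. In a neighborhood of the point, apply \eqref{E:TANGENTIAL} with $\zeta=\n/\n(\N(U))$, which is a smooth function of $U$. This is legitimate because \eqref{E:TANGENTIAL} holds for either sign of $\gamma$. Applying $\p^I$, we obtain
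\[
\p^IF=\f(\Phi,\zeta)\,\tp\p^I\Phi+\gamma\,\f(\Phi,\zeta)\,\N\p^IY+\fP_k.
\]
At the chosen point, the coefficients are bounded uniformly in $\n$, because $|\n(\N)|\gtrsim1$. By \eqref{E:PRODUCT}, $|\p^IF|^2\lesssim e_k$ there. Thus $\zeta(\J_k)\approx e_k$, and (ii) follows from Lemma~\ref{L:GRONWALL}.

\emph{Proof of (iii).} The spatial components of \eqref{E:MOM} express $\p_t\pi_i$ in terms of $\nabla U$. The equation $\N s=0$ does the same for $\p_ts$, and \eqref{E:DIVPI} does so for $\p_t\pi_0$ because $G^{00}\ne0$. Together with \eqref{E:TRANS}, this gives $\p_t\Phi=\f(\Phi)\nabla\Phi$.

Consequently, each of $\fP_{k+1}$, $\p^IF$ with $|I|\le k-1$, and $\p^I\Phi$ with $1\le|I|\le k$ is a sum of terms
\[
\f(\Phi)\,\nabla^{j_1}u\cdots\nabla^{j_r}u,\qquad u:=\nabla\Phi,\qquad m:=\textstyle\sum_ij_i\le k-1.
\]
By H\"older's inequality with exponents $2m/j_i$ and by \eqref{E:GN}, such a term has $L^2$ norm at most $C\|u\|_{L^\infty}^{r-1}\|u\|_{H^{k-1}}$ on each slice. Therefore
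\[
\int_{D_t}|\p_\alpha\J_k^\alpha|\,dx\lesssim\int_{D_t}\J_k^0\,dx,\qquad \int_{\p^-\M}\zeta(\J_k)\,d\mu\lesssim\|\nabla\Phi(0,\cdot)\|^2_{H^{k-1}(D)}.
\]
Lemma~\ref{L:GRONWALL} and the lower bounds in \eqref{E:JK} complete the proof.
\end{proof}

\begin{corollary}[Double-null regions]
Suppose that the boundary of $\M$ is null almost everywhere, as for the double-null regions of \cite[Sect.~10]{AS}. Let $\nabla_{\mathrm{tan}}$ denote the Euclidean tangential gradient. Then, with constants as in Theorem~\ref{T:ESTIMATES}(i),
\[
\|\nabla_{\mathrm{tan}}\Phi\|_{L^2(\p^+\M)}\approx\|\nabla_{\mathrm{tan}}\Phi\|_{L^2(\p^-\M)},\qquad \sup_t\|\p\Phi\|_{L^2(D_t)}\lesssim\|\nabla_{\mathrm{tan}}\Phi\|_{L^2(\p^-\M)}.
\]
\end{corollary}

\begin{proof}
Here $\gamma=0$, so $e[\Phi]\approx|\nabla_{\mathrm{tan}}\Phi|^2$.
\end{proof}

\section{An application: Localized a priori estimates for data that are rough at the edge}\label{S:WEIGHTED}

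\subsection{The weighted estimate}
Let $D\subset\R^n$ be a bounded open set. We say that an admissible region $\M$ is \emph{based on $D$} if two conditions hold. First, $\p^-\M=\{0\}\times D$ up to a null set. Second, every past-directed timelike curve that starts in $\M$ stays in $\M$ until it reaches $\{0\}\times D$. The regions of \cite[Sect.~9]{AS} are of this kind, because future-directed timelike vectors point strictly outward along their top and lateral boundaries.

Let $\y(t,x)\in D$ be the initial position of the fluid particle at $(t,x)\in\M$. Set
\[
d:=\min\{1,\dist(\cdot,\R^n\setminus D)\},\qquad w:=d\circ\y,\qquad A:=\|\p U\|_{L^\infty(\M)}.
\]
In this section, constants may also depend on $A$ and $T$.

\begin{theorem}[Weighted estimates]\label{T:WEIGHTED}
Consider any fluid model and a smooth solution on a region based on $D$. Then $w\gtrsim t$ on $\M$. Moreover, for every $b\in[0,2]$,
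\begin{multline}\label{E:WEIGHTED}
\sup_t\int_{D_t}\bigl\{|\p U|^2+|F|^2+w^b|\p Y|^2\bigr\}\,dx+\int_{\p^+\M}\bigl\{e[U]+|F|^2+w^be[Y]\bigr\}\,d\mu\\
+\int_\M w^{b-1}|\p Y|^2\,dx\,dt\ \lesssim\ \mathbb I_b:=\int_{\{0\}\times D}\bigl\{|\p U|^2+|F|^2+d^b|\p Y|^2\bigr\}\,dx.
\end{multline}
The constants depend only on $P$, $\fK$, $A$, and $T$.
\end{theorem}

\begin{proof}
\emph{Step 0: The weight.} The map $\y$ is smooth near $\overline\M$. By the variational equation for the flow of $\N/\N^0$, the matrices $\nabla\y$ and $(\nabla\y)^{-1}$ are bounded on $\M$. Hence $w$ is Lipschitz, and almost everywhere in $\M$ we have $\N w=0$ and $|\p w|\lesssim1$.

Choose $\delta\in(0,1/T]$ so small that for all $z\in\R^n$ with $|z|\le\delta$, the vectorfield
\[
\N/\N^0-\bigl((\nabla\y)^{-1}z\bigr)^i\p_i
\]
is timelike on $\overline\M$. Along it, $t$ has derivative $1$ and $\y$ has derivative $-z$. Its backward integral curve from $(t,x)\in\M$ therefore ends at $(0,\y(t,x)+tz)$, so $\y(t,x)+tz\in D$. This proves that $w\ge\delta t$.

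In the remaining steps, we replace $w$ by $w+\epsilon$ with $0<\epsilon\le1$. All bounds are uniform in $\epsilon$, and we let $\epsilon\downarrow0$ at the end. For $\lambda\ge1$, the function $E:=\exp(-\lambda t/w)$ is Lipschitz and satisfies $e^{-\lambda/\delta}\le E\le1$. For any array $\psi$,
\begin{equation}\label{E:HARDY}
\p_\alpha(E|\psi|^2\N^\alpha)=E\bigl\{-\lambda\N^0w^{-1}|\psi|^2+2\psi\cdot\N\psi\bigr\}.
\end{equation}
By \eqref{E:R}, \eqref{E:TRANS}, and the definition of $F$, we have
\begin{equation}\label{E:C1}
|Y|\lesssim|\p U|,\qquad |\N Y|\lesssim|Y|,\qquad |F|+|\fR|\lesssim|\p Y|+|Y|.
\end{equation}

\emph{Step 1: The estimate for $Y$.} Take $\psi=Y$ and $\lambda$ large in \eqref{E:HARDY}. Since $w\le2$, the right-hand side is at most $-c_0w^{-1}|Y|^2$ for some $c_0>0$. Lemma~\ref{L:GRONWALL} gives
\begin{equation}\label{E:STEP1}
\int_\M w^{-1}|Y|^2\,dx\,dt\lesssim\mathbb I_b.
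\end{equation}

\emph{Step 2: The estimate for $\p Y$.} Let $\sW:=w^bE$. Then
\[
d\sW=w^{-1}\sW\bigl\{-\lambda\,dt+(b+\lambda t/w)\,dw\bigr\}.
\]
Since $dw(\N)=0$, the three parts of Lemma~\ref{L:CURRENT}, together with \eqref{E:C1}, give
\[
\J_Y^0\gtrsim|\p Y|^2,\qquad |dw(\J_Y)|\lesssim(|\p Y|+|Y|)|Y|,\qquad |\p_\alpha\J_Y^\alpha|\lesssim|\p Y|^2+|Y|^2.
\]
The point is that the middle bound is only linear in $\p Y$. Hence, with $c_0>0$ and $C$ independent of $\lambda$,
\[
\p_\alpha(\sW\J_Y^\alpha)\le w^{-1}\sW\bigl\{(C-c_0\lambda)|\p Y|^2+C\lambda(|\p Y||Y|+|Y|^2)\bigr\}.
\]
Fix $\lambda$ large. By Young's inequality, the right-hand side is at most $-c_1w^{b-1}|\p Y|^2+C_1w^{-1}|Y|^2$ with $c_1>0$. Lemma~\ref{L:GRONWALL} and \eqref{E:STEP1} now bound the three terms in \eqref{E:WEIGHTED} that involve derivatives of $Y$.

\emph{Step 3: The estimate for $F$.} Take $\psi=F$ and $\lambda=1$ in \eqref{E:HARDY}. By $\N F=\fR$ and Young's inequality, the right-hand side is at most
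\[
-c_2w^{-1}|F|^2+Cw(|\p Y|^2+|Y|^2),\qquad c_2>0.
\]
Because $b\le2$, we have $w\lesssim w^{b-1}$. By Steps 1 and 2 and Lemma~\ref{L:GRONWALL}, the terms in \eqref{E:WEIGHTED} that involve $F$ are bounded, and so is $\int_\M|F|^2$.

\emph{Step 4: The estimate for $U$.} By \eqref{E:WAVEU} and Lemma~\ref{L:CURRENT}, $|\p_\alpha\J_U^\alpha|\lesssim\J_U^0+|F|^2$. One more application of Lemma~\ref{L:GRONWALL} completes the proof.
\end{proof}

\subsection{Comparison with the Abbrescia--Speck estimates}
We now specialize to the $3D$ Newtonian equations. We need two elementary elliptic facts to identify the data norms.

\begin{lemma}[Weighted Hodge inequalities]\label{L:HODGE}
Let $V$ be a smooth vectorfield near $\overline D\subset\R^3$, and set $\mathcal N:=\int_D(|V|^2+|\dive V|^2+|\curl V|^2)\,dx$.
\begin{enumerate}
\item[(a)] We have $\int_Dd^2|\nabla V|^2\,dx\le C\mathcal N$ with an absolute constant $C$.
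\item[(b)] If $\p D$ is $C^2$, then $\mathcal N+\int_Dd\,|\nabla V|^2\,dx\approx\mathcal N+\int_{\p D}|V_{\mathrm{tan}}|^2$, with constants depending on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $\|\nabla u\|_{L^2}^2=\|\dive u\|_{L^2}^2+\|\curl u\|_{L^2}^2$ on $\R^3$ to the product $u=d\cdot V$, extended by zero. For (b), choose $r\in C^2(\overline D)$ such that $r\approx d$ and $-\nabla r$ is the outer unit normal on $\p D$. Multiply the identity
\[
|\nabla V|^2=|\dive V|^2+|\curl V|^2+\p_i\p_j(|V|^2\delta^{ij}-V^iV^j)-2\dive(V\times\curl V)
\]
by $r$ and integrate by parts. This gives $\int_Dr|\nabla V|^2\,dx=\int_{\p D}|V_{\mathrm{tan}}|^2+O(\mathcal N)$.
\end{proof}

With $D_0:=D$ and $\mathcal F:=|\curl\Omega|^2+|\dive S|^2$, set
\begin{align*}
\mathbb Q(t)&:=\int_{D_t}\bigl\{|\p(\rho,v,s)|^2+\mathcal F\bigr\}\,dx+\int_{\p^+\M\cap\{x^0<t\}}\bigl\{e[(\rho,v,s)]+\mathcal F\bigr\}\,d\mu,\\
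\mathbb S(t)&:=\int_{\p D_t}\bigl\{|\Omega_{\mathrm{tan}}|^2+|S_{\mathrm{tan}}|^2\bigr\}.
\end{align*}
The quantity $\mathbb Q$ is comparable to the energy so named in \cite[Sect.~9]{AS}, except that we omit the $L^2$ norms of the undifferentiated variables $\varphi\in(\rho,v,s)$. Those are recovered by applying Lemma~\ref{L:GRONWALL} to $\varphi^2\N$. Theorem~9.10 of \cite{AS} bounds $\mathbb Q(t)+\mathbb S(t)+\int_\M|\p(\Omega,S)|^2$ in terms of $\mathbb Q(0)+\mathbb S(0)$, for regions with a smooth lateral boundary.

\begin{corollary}[Strengthening of the Abbrescia--Speck estimates]\label{C:AS}
Consider a smooth solution of \eqref{E:EULER} in $3D$ on a region based on $D$, and let $0<t<T$.
\begin{enumerate}
\item[(a)] Without any regularity assumption on $D$ and without any data on $\p D$,
\[
\mathbb Q(t)+t^2\|\p(\Omega,S)\|_{L^2(D_t)}^2+\int_\M x^0|\p(\Omega,S)|^2\lesssim\mathbb Q(0).
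\]
\item[(b)] If $\p D$ is $C^2$, then with a constant that also depends on $D$,
\[
\int_\M|\p(\Omega,S)|^2+t\|\p(\Omega,S)\|_{L^2(D_t)}^2+\int_{\p^+\M}x^0\,e[(\Omega,S)]\,d\mu\lesssim\mathbb Q(0)+\mathbb S(0).
\]
If $\p D_t$ is $C^2$, then $\mathbb S(t)$ obeys the same bound, with a constant that also depends on $D_t$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $|\B Y|\lesssim|Y|$ and $G=\varrho(-c^{-2}\B\otimes\B+\p_a\otimes\p_a)$. Hence
\[
\sD=\varrho\dive S+O(|Y|),\qquad \sC_i=-\varrho^2(\curl\Omega)^i+O(|Y|),
\]
and \eqref{E:NC} determines $\sC_0$. Thus $|F|^2+|Y|^2\approx\mathcal F+|Y|^2$. By Remark~\ref{R:PHIPSI}, we also have
\[
|\p Y|+|Y|\approx|\nabla\Omega|+|\nabla S|+|Y|,\qquad e[(\Omega,S)]\lesssim e[Y]+|Y|^2.
\]
Finally, $\curl S=0$ and $\dive\Omega=-\Omega\cdot\nabla\rho=O(|Y|)$. Lemma~\ref{L:HODGE} therefore gives $\mathbb I_2\approx\mathbb Q(0)$ and, when $\p D$ is $C^2$, $\mathbb I_1\approx\mathbb Q(0)+\mathbb S(0)$. Now apply Theorem~\ref{T:WEIGHTED} with $b=2$ and $b=1$, using $w\gtrsim t$ and the bound $|Y|^2\lesssim e[U]$ from Lemma~\ref{L:TANGENTIAL}.

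To bound $\mathbb S(t)$, recall that $(\nabla\y)^{-1}$ is bounded. By lifting segments, we see that the image under $\y(t,\cdot)$ of a ball in $D_t$ contains a ball of comparable radius about the image of its center. This image lies in $D$, so $\min\{1,\dist(x,\p D_t)\}\lesssim w(t,x)$. The bound follows from Lemma~\ref{L:HODGE}(b) on $D_t$ and \eqref{E:WEIGHTED} with $b=1$.
\end{proof}

\section{Optimality of the results}\label{S:SHARP}

\begin{proposition}[Sharpness]\label{P:SHARP}
Consider \eqref{E:EULER} in $3D$ under any equation of state. In each case below, there is a family of smooth isentropic solutions on a fixed admissible region, with $\Phi$ in a fixed compact set, that has the stated properties.
\begin{enumerate}
\item[(i)] \textup{(The gain is exactly one derivative).} Given $k\ge1$, the family is bounded in the sense that $\|\Phi\|_{C^k}\lesssim1$, and $\Omega(0,\cdot)$ is a fixed smooth function. However, for every $\sigma>0$, $\|\Omega\|_{H^{k+\sigma}(D_t)}\to\infty$ uniformly for $t$ in an interval.
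\item[(ii)] \textup{(Only tangential derivatives are controlled).} Given $k\ge2$, both $\|\Phi\|_{C^{k-1}}$ and $\bF_k^-$ are bounded. However, $\int|\nabla^k\Omega|^2\,d\mu\to\infty$ on a null portion of $\p^+\M$.
\item[(iii)] \textup{(The weights are optimal).} The region is based on the unit ball, and $A$ is bounded. There are times $t_j\to0$ such that for every $b\in[0,2]$, the $j$-th solution satisfies $t_j^b\|\nabla\Omega\|^2_{L^2(D_{t_j})}\gtrsim\mathbb I_b>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $s=0$. After rescaling the units, we may assume that $c=1$ at $\rho=0$.

\emph{A family of exact solutions.} Let $\rho_0$ be smooth, supported in $(-1,0)$, and small in $C^1$. Define a simple wave for $0\le t\le5$ by
\[
\rho(t,x^1)=\rho_0(\xi),\qquad x^1=\xi+t\,(v^1+c)|_{\rho=\rho_0(\xi)},\qquad v^1=\int_0^\rho c(r)\,dr.
\]
Let $m(t,x^1)$ solve $\p_tm+v^1\p_1m=0$ with $m(0,x^1)=x^1$. Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Set
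\[
v^2:=0,\qquad v^3:=\tfrac1{40}\,x^2\chi(m),
\]
where $x^2$ is the second coordinate. Since $\B v^3=0$ and $\dive v=\p_1v^1$, this is a solution of \eqref{E:EULER}. Conservation of mass gives $\p_1m=e^{\rho}$ where $m\ge0$. Hence
\[
\Omega=\tfrac1{40}\bigl(e^{-\rho}\chi(m),\,-x^2\chi'(m),\,0\bigr).
\]
In particular, $\Omega(0,\cdot)$ does not depend on $\rho_0$. A bound for $\rho_0$ in $C^l$, $l\ge1$, gives a bound for $\Phi$ in $C^l$.

The region $\M:=\{0<t<5,\ |x|<40-5t\}$ is admissible, since $|v|+c<5$ there. For $3\le t\le4$, the box $Q:=(\frac32,\frac92)\times(-1,1)^2$ lies in $D_t$, and its $x^1$-range contains the support of the wave. On $Q$, we have $m>1$, so $\Omega^1=e^{-\rho}/40$. Suppose that $\|\rho_0\|_{C^{k-1}}\to0$. Differentiating the implicit formula for $\rho$, we find that
\begin{equation}\label{E:LOWER}
|\p_1^k\Omega^1|\ge c_0|\rho_0^{(k)}(\xi)|-o(1)\quad\text{on }Q,\qquad \tfrac12\le\p_1\xi\le2,
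\end{equation}
for a fixed $c_0>0$.

\emph{Proof of (i).} Take $\rho_0=\delta\epsilon^k\phi(\xi)\sin(\xi/\epsilon)$, where $0\ne\phi\in C_c^\infty((-1,0))$, $\delta$ is small and fixed, and $\epsilon\downarrow0$. Then $\Phi$ is bounded in $C^k$. For $3\le t\le4$, the function $\Omega^1-\frac1{40}$ tends to zero in $L^2(Q)$. By \eqref{E:LOWER}, its $H^k(Q)$ norm is bounded below. By interpolation, its $H^{k+\sigma}(Q)$ norm tends to infinity.

\emph{Proof of (ii).} Take $\rho_0=\epsilon^{k-1/2}\phi((\xi+\frac12)/\epsilon)$, where $\phi\in C_c^\infty(\R)$ and $\phi(0)=0\ne\phi^{(k)}(0)$. Then $\|\rho_0\|_{C^{k-1}}\to0$, and $\rho_0$ is bounded in $H^k$. On the plane $\{x^1=t-\frac12\}$, we have $\xi=-\frac12$ and $\rho=v^1=0$, so this plane is null. Thus $\M\cap\{x^1>t-\frac12\}$ is admissible, and the plane contains part of its future boundary. On this region, $\|\Phi\|_{C^{k-1}}$ is bounded. So is $\bF_k^-$, because $\p_t\Phi=\f(\Phi)\nabla\Phi$. By \eqref{E:LOWER}, $|\p_1^k\Omega^1|\gtrsim\epsilon^{-1/2}$ on the portion of the plane with $3\le t\le4$ and $x\in Q$.

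\emph{Proof of (iii).} For $j\ge5$, take
\[
\rho=0,\qquad v=(0,0,g),\qquad g:=j^{-1}\operatorname{Re}(x^1+ix^2)^j.
\]
This is a stationary solution. Let $D$ be the unit ball and $\M:=\{0<t<\frac14,\ |x|<1-2t\}$. Since $|v|\le1/j$, this region is based on $D$. We have $\Omega=(\p_2g,-\p_1g,0)$ and $\curl\Omega=0$. With $R:=|x^1+ix^2|$,
\[
|\Omega|=|\nabla v|=R^{j-1}\le1,\qquad |\nabla\Omega|=\sqrt2\,(j-1)R^{j-2}.
\]
Let $K:=\|\nabla\Omega\|_{L^2(D)}^2$. By homogeneity, the integral of $|\nabla\Omega|^2$ over the ball of radius $r$ is $r^{2j-1}K$. Using the pointwise comparisons from the proof of Corollary~\ref{C:AS}, we get
\[
\mathbb I_b\lesssim j^{-2}K+(2j-1)K\int_0^1(1-r)^br^{2j-2}\,dr\lesssim j^{-b}K.
\]
At $t_j:=1/j$, we have $\|\nabla\Omega\|_{L^2(D_{t_j})}^2=(1-2/j)^{2j-1}K\gtrsim K$. This proves (iii).
\end{proof}

Since $\mathbb I_2\approx\mathbb Q(0)$ and $\mathbb I_1\approx\mathbb Q(0)+\mathbb S(0)$, part (iii) also shows that the factors $t^2$ and $t$ in Corollary~\ref{C:AS} cannot be improved.

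\end{document}
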